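\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{acknowledgements}{Acknowledgements}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Isomorphism of stationary AF algebras by compactness]
{A compactness proof of the isomorphism criterion for AF algebras
defined by stationary Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bratteli, J\o rgensen, Kim and Roush characterized the pairs of primitive
nonsingular incidence matrices with stably isomorphic AF algebras by a real
condition and a family of $p$-adic conditions. We obtain the necessity and
the sufficiency of all these conditions from one elementary fact about
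nested compact sets. Their two principal examples of non-stationary
isomorphism, and their number field criterion, follow by short arguments.
\end{abstract}

\maketitle

This note concerns the criterion of \cite{BJKR00} for two constant incidence
matrices to define the same stable AF algebra. An isomorphism amounts to an
infinite sequence of matrices which must be both nonnegative and integral.
Theorem~6 of that paper treats nonnegativity by comparing rates of growth on
eigenspaces, and Theorem~7 treats integrality by congruences modulo powers of
a determinant. We regard these two together as the main theorem, and reprove
them as Theorem~\ref{main}. We also reprove the remaining theorem of the
paper, Theorem~10, as Theorem~\ref{field}. The closest other work is the
following.

\smallskip
-- Barge and Diamond \cite{BD95} and Swanson and Volkmer \cite{SV00} met the
same equivalence relation in the study of inverse limit spaces, and obtained
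versions of Theorems~6 and~10. (For these two papers we rely on the account
in \cite{BJKR00}.)

\smallskip
-- In \cite[Proposition~11.7]{BJO04} and \cite[Section~1]{BJKR01} the problem
is expressed through ordered dimension groups. Condition (iii) of
Lemma~\ref{chain} and the eigenvector equation \eqref{real} below appear
there.

\smallskip
-- Maloney \cite{Mal16a} classifies torsion-free groups of finite rank by
their $p$-adic functionals, a variant of the Kurosh--Malcev invariants, using
a duality theory based on a $p$-adic Hahn--Banach theorem. In \cite{Mal16b}
he identifies the functionals with the intersection of the nested lattices
used below, points out the analogy with states, and computes the intersection
by factoring the characteristic polynomial over $\Q_p$. Sabitova
\cite{Sab22,Sab25} treats the unordered stationary groups by means of
eigenspaces over a number field.

\smallskip
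Our simplification is to read the defining equations as a chain of
inclusions between row spans. Over $\R_+$ the spans are cones and over $\Z_p$
they are lattices, and in both cases Lemma~\ref{compact} says when the chain
exists. One argument thus gives both directions of both theorems. It needs no
growth estimates, dimension groups, duality or field extensions, and the
replacements of the initial matrix allowed in \cite{BJKR00} turn out to be
unnecessary. The only substantial result quoted is the Perron--Frobenius
theorem.

\medskip

We begin with the terminology. Unless we say otherwise, $J$ and $K$ are
nonsingular primitive matrices over $\Z_+=\{0,1,2,\dots\}$. They are
\emph{$C^*$-equivalent} if there are positive integers $n_k,m_k$ and matrices
$A_k,B_k$ over $\Z_+$ with
\begin{equation}\label{ladder}
J^{n_k}=B_kA_k,\qquad K^{m_k}=A_{k+1}B_k\qquad(k\ge1).
\end{equation}
This is the definition used in \cite{BJKR00}. By \cite[Theorem~2.7]{Bra72} it
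expresses stable isomorphism of the two AF algebras. The equations for $k=1$
make $B_1$ surjective and injective over $\Q$, so $J$ and $K$ have the same
size $N$, and $A=A_1$ is invertible. With $s_k=n_1+\dots+n_k$,
$t_k=m_1+\dots+m_k$ and $t_0=0$, the equations \eqref{ladder} are then
equivalent to
\begin{equation}\label{solved}
B_k=J^{s_k}A^{-1}K^{-t_{k-1}},\qquad A_{k+1}=K^{t_k}AJ^{-s_k}\qquad(k\ge1).
\end{equation}

Let $R$ be one of $\Z_+$, $\R_+$, $\Z$ or the ring $\Z_p$ of $p$-adic
integers, and let $R^N$ denote the \emph{row} vectors over $R$. We say that
$A\in\GL_N(\Q)$ \emph{extends over $R$} if the exponents can be chosen so
that all the matrices \eqref{solved} have entries in $R$. Nothing is required
of the entries of $A$ itself. Two decreasing sequences of sets
\emph{interlace} if every term of each contains some term of the other.

We use two limits of powers. The first comes from the Perron--Frobenius
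theorem \cite[Sections~4.2 and~4.5]{LM95}. The spectral radius $\lambda$ of
$J$ is a simple eigenvalue, it has strictly positive row and column
eigenvectors $v_J$ and $w_J$, and if $v_Jw_J=1$ then
\[
\lambda^{-n}J^n\longrightarrow w_Jv_J .
\]
We normalize so that $v_Jw_J=1$ and the first entry of $v_J$ is $1$. The
corresponding data for $K$ are $\mu,v_K,w_K$. The second limit is $p$-adic,
and exists for any square integer matrix $J$. Modulo $p^r$ the powers of $J$
form a finite semigroup, so some $J^d$ is idempotent, and
$J^{k!}\equiv J^d$ for $k\ge d$. We may therefore put
\[
E_p(J)=\lim_{k\to\infty}J^{k!},\qquad W_p(J)=\Z_p^N\,E_p(J).
\]
The module $W_p(J)$ is the $p$-adic row space of \cite[Theorem~7]{BJKR00}.

\begin{lemma}\label{chain}
Let $J,K$ be nonsingular integer $N\times N$ matrices with entries in $R$,
and let $A\in\GL_N(\Q)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ extends over $R$.
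\item[(ii)] The decreasing sequences $R^NJ^n$ and $R^NK^nA$ interlace.
\item[(iii)] For each $n\ge0$, the matrices $K^mAJ^{-n}$ and
$J^mA^{-1}K^{-n}$ have entries in $R$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix $ST^{-1}$ has entries in $R$ exactly when $R^NS\subseteq R^NT$.
Hence (ii) and (iii) say the same thing, and (i) asks for strictly increasing
$s_k,t_k$ with
\[
R^NA\supseteq R^NJ^{s_1}\supseteq R^NK^{t_1}A\supseteq R^NJ^{s_2}
\supseteq R^NK^{t_2}A\supseteq\cdots .
\]
Such a chain implies (ii), and given (ii) we can choose one term by term.
\end{proof}

\begin{lemma}\label{compact}
Let $X_n$ and $Y_n$ be decreasing sequences of compact sets in a metric
space, with intersections $X$ and $Y$. Suppose that every $X_n$ is a
neighbourhood of $X$ and every $Y_n$ is a neighbourhood of $Y$. Then the
sequences interlace if and only if $X=Y$.
\end{lemma}

\begin{proof}
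Interlacing sequences have the same intersection. If $X=Y$, then for fixed
$n$ the compact sets $Y_m\setminus\operatorname{int}X_n$ decrease to the
empty set. One of them is therefore empty, and $Y_m\subseteq X_n$. The other
half is symmetric.
\end{proof}

It remains to compute the intersections.

\begin{lemma}\label{core}
Let $C$ be a compact set of real or $p$-adic row vectors, and let $T$ be a
matrix with $CT\subseteq C$ and $T^{k!}\to E$. Then $\bigcap_nCT^n=CE$.
\end{lemma}

\begin{proof}
The set $CT^n$ is closed and contains $CT^{k!}$ for $k\ge n$, so it contains
$CE$. Conversely, if $u=u_kT^{k!}$ with $u_k\in C$ for every $k$, then
$u=u'E$ for any limit point $u'\in C$ of the sequence $u_k$.
\end{proof}

\begin{theorem}\label{main}
Let $J,K$ be nonsingular primitive $N\times N$ matrices over $\Z_+$.
\begin{enumerate}
\item[(a)] A matrix $A\in\GL_N(\Q)$ extends over $\R_+$ if and only if
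\begin{equation}\label{real}
v_KA=c\,v_J\quad\text{for some }c>0.
\end{equation}
\item[(b)] A matrix $A\in\GL_N(\Q)$ extends over $\Z$ if and only if
\begin{equation}\label{padic}
W_p(K)A=W_p(J)
\end{equation}
for every prime $p$. This holds for all nonsingular integer $J,K$.
\item[(c)] $J$ and $K$ are $C^*$-equivalent if and only if some
$A\in\GL_N(\Q)$ satisfies the conditions in both \textup{(a)} and
\textup{(b)}. One can then find such an $A$ over $\Z_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $T=J/\lambda$ and $C=\{u\in\R_+^N:uw_J=1\}$ in Lemma~\ref{core}.
Since $Tw_J=w_J$ we have $CT^n=C\cap\R_+^NJ^n$, and these sets decrease to
$Cw_Jv_J=\{v_J\}$. So the closed cones $\R_+^NJ^n$ decrease to the ray
$\R_+v_J$. Each has $v_J=(\lambda^{-n}v_J)J^n$ as an interior point, because
$v_J$ is strictly positive and $J$ is invertible. Likewise the cones
$\R_+^NK^nA$ decrease to $\R_+v_KA$ and have $v_KA$ as an interior point.
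Intersect all the cones with the unit sphere and apply Lemmas~\ref{chain}
and~\ref{compact}.

(b) The sets $\Z_p^NJ^n$ and $\Z_p^NK^nA$ are compact and open in $\Q_p^N$,
and by Lemma~\ref{core} they decrease to $W_p(J)$ and $W_p(K)A$. By
Lemmas~\ref{chain} and~\ref{compact}, \eqref{padic} is equivalent to (iii)
for $\Z_p$. Now (iii) holds for $\Z$ exactly when it holds for every $\Z_p$,
since for fixed $n$ only the finitely many primes in the denominators of
$AJ^{-n}$ and $A^{-1}K^{-n}$ impose a condition on $m$.

(c) If \eqref{ladder} has a solution over $\Z_+$, then $A_1$ extends over
$\R_+$ and over $\Z$. Conversely, if $A$ extends over both, then by (iii) it
extends over $\R_+\cap\Z=\Z_+$, and $A_2,B_2,A_3,\dots$ is a solution of
\eqref{ladder} over $\Z_+$.
\end{proof}

Let us compare this with the original statements. Theorem~6 of \cite{BJKR00}
uses the sum $V_J$ of the generalized column eigenspaces for the eigenvalues
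other than $\lambda$. This is the kernel of $v_J$, and the projection onto
$\R w_J$ along $V_J$ is $w_Jv_J$. The first condition there, $AV_J=V_K$, thus
says that $v_KA=cv_J$ with $c\ne0$. The vectors $Aw_J$ and $A^{-1}w_K$ then
project to $cw_K$ and $c^{-1}w_J$, so the second condition, that these
multiples be positive, says that $c>0$. (We read $A^{-1}w_K$ as in
\cite[Lemma~3]{BJKR00}. The theorem prints $Aw_K$, and $v_JAw_K>0$ is
automatic for invertible $A\ge0$.) The third condition, $v_JA^{-1}\ge0$,
follows from the first two. Hence the three together are exactly
\eqref{real}.

Theorem~7 of \cite{BJKR00} lists \eqref{padic} for the primes dividing
$\det J\det K$. At any other prime $E_p(J)=E_p(K)=I$, and for integral $A$
condition \eqref{padic} just says $p\nmid\det A$. This requirement is stated
in \cite[Lemma~4]{BJKR00} and must be understood in Theorem~7 too, even if
$A$ may be replaced. For example, let
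\[
J=\begin{pmatrix}2&0\\0&5\end{pmatrix},\qquad
K=\begin{pmatrix}2&1\\0&5\end{pmatrix},\qquad
A=\begin{pmatrix}1&1\\0&3\end{pmatrix}.
\]
Then $KA=AJ$ and $\det A=3$, so \eqref{padic} holds for $p=2,5$. Any integer
matrix satisfying \eqref{padic} at these two primes maps $\ker E_p(J)$ into
$\ker E_p(K)$, and these kernels are the column eigenspaces for the eigenvalue
$p$. Its columns are therefore integer multiples of those of $A$. So its
determinant is divisible by $3$, and it does not extend over $\Z$.

The variant of Theorem~7 for the integers of a number field, noted in
\cite{BJKR00}, is also covered: in the proof of (b), replace $\Z_p$ by the
completion at a prime ideal, which is again compact and open in its field of
fractions.

\medskip

We turn to non-stationarity. A constant solution of \eqref{ladder} gives
$K^m=AJ^nA^{-1}$, and more generally shift equivalent nonsingular matrices
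are conjugate. The next two pairs, from Propositions~5 and~2 of
\cite{BJKR00}, therefore show that $C^*$-equivalence does not imply shift
equivalence of any powers.

\begin{proposition}\label{examples}
Each of the pairs
\[
J=\begin{pmatrix}4&1\\32&0\end{pmatrix},\qquad
K=\begin{pmatrix}6&1\\16&0\end{pmatrix}
\]
and
\[
J=\begin{pmatrix}1&1&0&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1\\1&0&0&0&1
\end{pmatrix},\qquad
K=\begin{pmatrix}0&1&1&0&0\\0&0&1&1&0\\1&0&0&0&1\\1&1&0&0&0\\0&0&0&1&1
\end{pmatrix}
\]
is $C^*$-equivalent, and in neither pair is a positive power of $J$ conjugate
to a positive power of $K$.
\end{proposition}

\begin{proof}
All four matrices are irreducible with positive trace, hence primitive. Their
determinants are $-32,-16,2,2$. By Theorem~\ref{main} with $A=I$, it suffices
for the first claim to check that $v_J=v_K$ and $E_2(J)=E_2(K)$.

In the first pair, $(8,1)$ is a row eigenvector of both matrices, and both
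squares vanish modulo $2$, so $E_2(J)=E_2(K)=0$. In the second pair all row
and column sums are $2$. Thus $v_J=v_K=(1,1,1,1,1)$, and both $2$-adic limits
annihilate this vector. Each matrix preserves the lattice of integer rows
with sum zero, and acts on it with determinant $2/2=1$. Both limits are
therefore the identity on that lattice, and so they agree.

In each pair $\lambda=\mu>1$, so conjugacy of $J^n$ and $K^m$ would force
$n=m$, and the eigenvalues of $J$ and $K$ would have the same moduli. In the
first pair the eigenvalues are $8,-4$ and $8,-2$. In the second, $J$ has the
eigenvalue $1+e^{2\pi i/5}$, whose modulus $2\cos(\pi/5)$ lies strictly
between $3/2$ and $2$. The characteristic polynomial $(t-2)(t^4+t^3+1)$ of
$K$ has no root of that modulus, since $|t^4+t^3|\ge27/16$ when $|t|\ge3/2$.
\end{proof}

We end with Theorem~10 of \cite{BJKR00}, whose proof there uses Galois
conjugation and Theorem~7. We need only Lemma~\ref{chain} and the real
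condition \eqref{real}.

Let $L_J$ be the subgroup of $\R$ generated by the entries of $v_J$. It
contains $1$, and $\lambda L_J\subseteq L_J$. Put
\[
H_J=\bigcup_{n\ge0}\lambda^{-n}L_J .
\]
This is the image under $x\mapsto v_Jx$ of the dimension group, which consists
of the columns $x$ with $J^nx$ integral for some $n$. As $V_J$ is the kernel
of $v_J$, the group $H_J$ is the quotient by the nonmaximal eigenspaces,
called $G^{Per}$ in \cite{BMT87,BJKR00}. For each $e\ge1$ the number
$\lambda^e$ is a simple eigenvalue of the primitive matrix $J^e$, so the
normalized eigenvector $v_J$ has entries in $\Q(\lambda^e)$. Their rational
span contains every power of $\lambda$. Hence
\begin{equation}\label{span}
\Q L_J=\Q H_J=\Q(\lambda)=\Q(\lambda^e).
\end{equation}
All module structures below are given by multiplication in $\R$.

\begin{theorem}\label{field}
If $J$ and $K$ are $C^*$-equivalent, then
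\begin{enumerate}
\item[(a)] $\Q(\lambda)=\Q(\mu)$, and $\lambda$ and $\mu$ have the same prime
ideal divisors in the ring of integers of this field;
\item[(b)] $H_J$ and $H_K$ are isomorphic modules over
$\Z[1/\lambda,1/\mu]$, hence over $\Z[1/\lambda^e]$ and $\Z[1/\mu^e]$ for
every $e\ge1$.
\end{enumerate}
Conversely, if both characteristic polynomials are irreducible over $\Q$, and
$H_J$ and $H_K$ are isomorphic $\Z[1/\lambda^e]$-modules for some $e\ge1$,
then $J$ and $K$ are $C^*$-equivalent.
\end{theorem}

\begin{proof}
Whenever $A$ is invertible and $v_KA=cv_J$, we have
\begin{equation}\label{scalar}
v_K\,(K^mAJ^{-n})=c\mu^m\lambda^{-n}v_J,\qquad
v_J\,(J^mA^{-1}K^{-n})=c^{-1}\lambda^m\mu^{-n}v_K .
\end{equation}
Suppose $A$ extends over $\Z_+$. Then \eqref{real} holds, and by
Lemma~\ref{chain} the matrices in parentheses are integral for fixed $n$ and
large $m$. So $c\lambda^{-n}L_J\subseteq\mu^{-m}L_K$ and
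$\mu^{-n}L_K\subseteq c\lambda^{-m}L_J$, which gives $H_K=cH_J$. Both groups
are therefore stable under $1/\lambda$ and $1/\mu$, and multiplication by $c$
proves (b).

The finitely generated subgroup $\mu^{-1}L_J$ of $H_J$ lies in some
$\lambda^{-r}L_J$. Thus $\lambda^r/\mu$ multiplies the nonzero finitely
generated group $L_J\subseteq\Q(\lambda)$ into itself, and so it is an
algebraic integer in $\Q(\lambda)$. Hence $\mu$ lies in $\Q(\lambda)$ and
divides $\lambda^r$. By symmetry (a) follows.

For the converse, let $f:H_J\to H_K$ be the isomorphism. By \eqref{span} each
$h\in H_J$ is a quotient $a/b$ of elements of $\Z[1/\lambda^e]$, and
$bf(h)=f(a)=af(1)$. So $f$ is multiplication by $f(1)$, and $H_K=cH_J$ with
$c=|f(1)|>0$. By irreducibility the degree of $\lambda$ is the size of $J$, so
by \eqref{span} the entries of $v_J$ are a basis of $\Q H_J$. The same holds
for $K$. The entries of $cv_J$ and of $v_K$ are then two bases of one rational
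vector space, so $v_KA=cv_J$ for an invertible rational matrix $A$.

Since $H_K=cH_J$, for fixed $n$ and large $m$ the right sides in
\eqref{scalar} have entries in $L_K$ and $L_J$ respectively. By linear
independence the matrices in parentheses are then integral. For large $m$
they are also nonnegative, by Theorem~\ref{main}(a) and Lemma~\ref{chain}.
So $A$ extends over $\Z_+$, and $A_2,B_2,A_3,\dots$ is a $C^*$-equivalence.
\end{proof}

\begin{acknowledgements}
The theorems, the two pairs in Proposition~\ref{examples}, the formulas
\eqref{solved} and the limits $E_p$ are due to the authors of \cite{BJKR00},
who attribute Theorem~\ref{field}(a) to \cite{BD95}. Lemmas~\ref{compact}
and~\ref{core} are standard compactness arguments. The intersection of the
nested cones is the classical core of a nonnegative matrix \cite{TS94}. It is
used for Bratteli diagrams in \cite{BKMS10} and as a topological invariant in
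\cite{CH19}, and its $p$-adic counterpart is in \cite{Mal16b}. Passing from a
matrix to the group generated by the entries of an eigenvector goes back to
\cite{Tau49}, and for dimension groups to \cite{Han81,BMT87}.
\end{acknowledgements}

\end{document}
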